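\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gauss}{\mathsf{Gauss}}
\newcommand{\Haar}{\mathsf{Haar}}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\negl}{\operatorname{negl}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Orth}{\mathtt{Orth}}
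\newcommand{\Rot}{\mathtt{Rot}}
\newcommand{\Spikes}{\mathtt{Spikes}}
\newcommand{\OU}{\mathcal{T}}
\newcommand{\fr}{\mathrm{F}}

\title{Subquadratic Trapdoored Gaussian Matrices from Planted Clique\\ via Perturbed Orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assuming the planted clique conjecture, we construct a random $n\times n$ matrix that is computationally indistinguishable from a standard Gaussian matrix and can be multiplied by any vector in $O(n^{7/4+\epsilon})$ operations. We do the same for Haar orthogonal matrices. To our knowledge these are the first truly subquadratic trapdoored matrices over the reals from a standard hardness assumption. We hide many sparse spikes under Gaussian noise, orthogonalize to erase the dependence they create, and use the stability of orthogonalization under perturbation to eliminate the noise.
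\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}

Multiplication by a Gaussian matrix is a basic step in dimension reduction, compressed sensing, random feature models, and randomized linear algebra. The Gaussian distribution is chosen because it admits sharp analysis. Its drawback is speed: applying an $n\times n$ sample to one vector takes about $n^2$ operations.

The usual remedy is a structured substitute, such as a product of Hadamard and random sign matrices \cite{AC09,YSC16}. A substitute does not inherit the guarantees of the Gaussian ensemble, so each property that an application needs requires a new proof.

Vaikuntanathan and Zamir \cite{VZ25} proposed a way to obtain all efficiently checkable properties at once. A \emph{trapdoored matrix} is sampled together with a small circuit that multiplies by it, yet an efficient observer of its entries cannot tell it from a truly random matrix. Over finite fields, trapdoored matrices follow from the hardness of learning parity with noise \cite{VZ25,BN25}. Over the reals, the construction of \cite{VZ25} rests on the conjecture that a short run of Kac's walk is pseudorandom, which is close to the desired conclusion itself. This leaves the following problem.

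\begin{quote}
\emph{Does a standard hardness assumption imply that there are matrices indistinguishable from Gaussian ones which can be applied in $O(n^{2-c})$ operations, for some $c>0$?}
\end{quote}

We show that the answer is yes. The assumption is the one most often used to prove computational lower bounds in statistics.

\begin{theorem}[Informal Statement of Main Theorem~\ref{thm:main}]
If planted clique is hard, then Gaussian matrices and Haar orthogonal matrices have trapdoored versions that can be applied in $O(n^{7/4+\epsilon})$ operations.
\end{theorem}

Our starting point is an idea of Bresler and Harbuzova \cite{BH25}, introduced to reduce the spiked covariance model to the spiked Wigner model. Orthogonalization removes the dependence in a Wishart-type matrix long before a central limit theorem does, and a perturbation of its input passes through it in a controlled way. In their work the perturbation is a spike that must survive. Here the spikes form the bulk of the matrix, and the perturbation is a Gaussian noise that must disappear.

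We describe the two target ensembles in Sec.~\ref{sec:ensembles}, indistinguishability and trapdoors in Sec.~\ref{sec:notions}, and the hardness assumption in Sec.~\ref{sec:pc}. The results are stated in Sec.~\ref{sec:results}, and Sec.~\ref{sec:ideas} explains the ideas behind them.

\subsection{Two Matrix Ensembles and Their Relationship}\label{sec:ensembles}

\paragraph{Gaussian Ensemble, $\Gauss(n)$.} This is the law of an $n\times n$ matrix with independent $\N(0,1)$ entries.

\paragraph{Haar Ensemble, $\Haar(n)$.} This is the uniform law on $n\times n$ orthogonal matrices.

\paragraph{Relationship Between the Two Ensembles.} Let $B_n$ be bidiagonal with independent entries, distributed as $\chi_n,\dots,\chi_1$ on the diagonal and $\chi_{n-1},\dots,\chi_1$ below it. Its singular values have the same joint law as those of $\Gauss(n)$ \cite{Sil85,DE02}. Hence, for independent $O,O'\sim\Haar(n)$,
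\begin{equation}\label{e:bidiag}
O B_n O'\sim\Gauss(n)\,.
\end{equation}
Since $B_n$ has fewer than $2n$ nonzero entries, fast rotations give fast Gaussian matrices.

\subsection{Notions of Indistinguishability and Trapdoors}\label{sec:notions}

A quantity is \emph{negligible}, written $\negl$, if it is $n^{-\omega(1)}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with negligible probability. We only consider random matrices whose entries are polynomially bounded w.o.p.

\begin{definition}[Efficient Tests]\label{def:test}
An \textbf{efficient test} is a sequence of functions $D=D_n:\R^{\poly(n)}\to[-1,1]$ with two properties. First, $D$ is $\poly(n)$-Lipschitz. Second, for every constant $C$, a Boolean circuit of polynomial size approximates $D(x)$ within $n^{-C}$ whenever $\|x\|_\infty\le n^C$, given $O(\log n)$ bits of each coordinate. We write $X\approx X'$ if $|\E D(X)-\E D(X')|$ is negligible for every efficient test $D$.
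\end{definition}

The Lipschitz condition is a convenient way to handle finite precision. For our two ensembles, it covers all polynomial-size circuits that read every entry to $O(\log n)$ bits (Lemma~\ref{lem:round}).

A \emph{linear circuit} is a directed acyclic graph with real weights on its wires, in which each gate outputs the weighted sum of its inputs. Its size is the number of wires. Reversing the wires gives a circuit for the transposed matrix.

\begin{definition}[Trapdoor]
An ensemble has a \textbf{trapdoor of size $s$} if there is a random linear circuit of size at most $s$ whose matrix $M$ satisfies $M\approx X$, where $X$ is drawn from the ensemble.
\end{definition}

We also use a weaker notion, in which the fast matrix need only look rotation invariant, and only after Gaussian noise is added. For $X\in\R^{N\times m}$ with $m\le N$ and singular values $\sigma_i(X)$, let $J$ consist of the first $m$ columns of $I_N$, and define the \emph{defect}
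$$
\dft(X)=\max\Big\{\max_{i\le m}|\sigma_i(X)-1|,\ \|J^\top X\|\Big\}\,.
$$
The defect is $1$-Lipschitz in the operator norm $\|\cdot\|$ and can be approximated in polynomial time.

\begin{definition}[Noisy Trapdoor]\label{def:noisy}
Let $d$ range over powers of two. Fix constants $\delta>0$ and $K\ge2$, and numbers $d^\delta/2\le\Lambda_d\le\poly(d)$. For $A\in\R^{d\times d}$ and $d/2<N\le d$, let $[A]_N$ be the top left $N\times\lfloor N/K\rfloor$ block of $A/(\Lambda_d\sqrt N)$. A \textbf{noisy trapdoor of size $s$} is a random linear circuit of size at most $s(d)$, with matrix $W_d\in\R^{d\times d}$, for which some random matrix $X_d^\circ$ satisfies:
\begin{enumerate}
\item[(N1)] $W_d+G\approx X_d^\circ$, where $G\sim\Gauss(d)$ is independent of $W_d$;
\item[(N2)] $OX_d^\circ$ has the same law as $X_d^\circ$ for every fixed orthogonal $O$;
\item[(N3)] w.o.p., $\dft([X_d^\circ]_N)\le0.1$ for all $d/2<N\le d$.
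\end{enumerate}
\end{definition}

One should think of $\Lambda_d$ as the typical size of an entry of $W_d$. The fast part thus exceeds the noise by a small polynomial factor.

\subsection{The Planted Clique Conjecture}\label{sec:pc}

Let $\mathcal G(N)$ be the uniform distribution over graphs on $N$ vertices. Let $\mathcal G(N,\kappa)$ be obtained from it by adding a clique on $\kappa$ uniformly chosen vertices. We use the conjecture in its non-uniform form, as is customary in cryptography. See \cite{Jer92,BHK19} for evidence and \cite{HS24} for equivalent formulations.

\begin{conjecture}[Planted Clique]\label{conj:pc}
If $\kappa\le N^{1/2-\Omega(1)}$, then for every family of polynomial-size Boolean circuits, the acceptance probabilities under $\mathcal G(N)$ and $\mathcal G(N,\kappa)$ differ by $o(1)$.
\end{conjecture}

\subsection{Our Results}\label{sec:results}

The first result is unconditional. It says that the noise in a noisy trapdoor can be removed at almost no cost.

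\begin{theorem}[Main Result 1: Noise Removal]\label{thm:denoise}
Let $s$ be nondecreasing with $s(d)\ge d$. If there is a noisy trapdoor of size $s$, then $\Gauss(n)$ and $\Haar(n)$ have trapdoors of size $s(2n)\cdot n^{o(1)}$.
\end{theorem}

We then build a noisy trapdoor out of sparse spikes, which gives the following.

\begin{theorem}[Main Result 2: Trapdoors from Planted Clique]\label{thm:main}
Assume Conjecture~\ref{conj:pc}. For every $\epsilon>0$, both $\Gauss(n)$ and $\Haar(n)$ have trapdoors of size $O(n^{7/4+\epsilon})$. The circuits can be sampled with $O(n^{7/4+\epsilon})$ arithmetic operations and scalar random draws.
\end{theorem}

The conjecture only asserts advantage $o(1)$, and counting edges does achieve inverse polynomial advantage for planted clique. The advantage in Theorem~\ref{thm:main} is nevertheless negligible. We record two consequences (for proof, see Sec.~\ref{sec:deferred}).

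\begin{corollary}\label{cor:apps}
Assume Conjecture~\ref{conj:pc} and fix $\epsilon>0$. Let Boolean circuits read matrices rounded to $O(\log n)$ bits per entry.
\begin{enumerate}
\item \textbf{(Substitution)} For $n^{\Omega(1)}\le m\le n$ there is a random $m\times n$ matrix with a linear circuit of size $O(nm^{3/4+\epsilon})$ that can replace a Gaussian matrix as input to any polynomial-size Boolean circuit, changing the acceptance probability negligibly.
\item \textbf{(No Efficient Certificates)} If a polynomial-size Boolean circuit rejects every $n\times n$ matrix that has a linear circuit of size $n^{7/4+\epsilon}$, then it rejects $\Gauss(n)$ w.o.p.
\end{enumerate}
\end{corollary}

We do not reach the near-linear size that is known over finite fields and conjectured for Kac's walk. By Theorem~\ref{thm:denoise}, any smaller noisy trapdoor would improve our exponent. Sec.~\ref{sec:idea_batch} explains where $7/4$ comes from.

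\section{Overview of Ideas}\label{sec:ideas}

This section is informal. The finite field constructions use a low-rank matrix plus a sparse one. Over the reals, a random sum of this kind is easy to recognize. We instead add up many rank-one matrices, each of which is cheap to apply.

\subsection{Warm Up: Sums of Dense Spikes when $r\gg d^2$}

Let $u_i,v_i\in\R^d$ be independent Gaussian vectors. The two-sample Wishart matrix $r^{-1/2}\sum_{i\le r}u_iv_i^\top$ is close to $\Gauss(d)$ in total variation when $r\gg d^2$ \cite{BBH21}. This is of no use to us, because even one operation per term is too many. For $r\ll d^2$, the dependence among the entries is visible in the singular values.

\subsection{Orthogonalization when $r\gg d$}

The same threshold arises in \cite{BH25}, where Gram--Schmidt orthogonalization lowers it to $r\gg d$. We use the symmetric form of orthogonalization,
$$
U(X)=X(X^\top X)^{-1/2}\,,
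$$
because a well-conditioned $X$ can be orthogonalized in this way with few multiplications by $X$ and $X^\top$. If the law of $X$ is invariant under left rotations, then $U(X)$ is an exactly uniform frame, however dependent the entries of $X$ are. Uniform frames give Haar matrices, and \eqref{e:bidiag} then gives Gaussian ones.

Now let $W$ be a noisy trapdoor. Orthogonalizing blocks of $W+G$ gives a pseudorandom matrix, which is still slow because of $G$. However, $G$ is only a perturbation of relative size $d^{-\delta}$. We therefore replace $G$ by the output of the same construction, and repeat. After $h$ levels, the true Gaussian matrices at the bottom influence the output by $d^{-\Omega(\delta h)}$, and we can discard them.

\subsection{Sparse Spikes in a Hidden Basis}\label{sec:idea_batch}

It remains to construct $W$. A spike $\mu uv^\top$ with $k$-sparse sign vectors $u,v$ costs $2k$ wires. Under the planted clique conjecture it is hidden by $G$ for $k$ slightly below $\sqrt d$ and $\mu$ small. One noise matrix can hide many spikes, by a hybrid argument.

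The obstacle is that advantages add up. The moments of a sparse spike agree with those of a randomly rotated spike only up to order three, which leaves an advantage of about $\mu^4$ per spike. We therefore group the spikes into batches of slightly fewer than $\mu^{-4}$, and multiply each batch by its own fast rotation with nearly Haar moments.

Each spike contributes variance about $\mu^2/d$ to an entry, so $r\approx d/\mu^2$ spikes are needed to dominate the noise. The spikes cost $r\sqrt d=d^{3/2}/\mu^2$ wires, and the rotations cost $r\mu^4\cdot d=d^2\mu^2$. At $\mu=d^{-1/8}$ both costs equal $d^{7/4}$.

\subsection{Two Tools: Low-Degree Truncation and Finite Differences}

\paragraph{Low-Degree Truncation.} For a constant number of spikes, the planted clique conjecture implies that every efficient test behaves like a polynomial of constant degree, up to any inverse polynomial error. Matching moments then suffices.

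\paragraph{Finite Differences.} A batch contains polynomially many spikes. Let $A(i)$ be the acceptance probability when $i$ of them share the batch rotation and the others are rotated independently. The $Q$th difference of $A$ involves only $Q$ spikes at a time, and we show that it is $O(\mu^{4Q})$. So $A$ is nearly a polynomial of degree less than $Q$, and is determined by its first $Q$ values. Those values again involve only a constant number of spikes.

\section{Notation and Organization of Paper}

\subsection{Notation}

For matrices, $\|\cdot\|$ is the operator norm. For matrices and tensors, $\|\cdot\|_\fr$ is the Euclidean norm of the entries. For a function of a standard Gaussian input, $\|\cdot\|_p$ is the $L^p$ norm. We write $A\oplus B$ for a block diagonal matrix and $\Delta A(i)=A(i+1)-A(i)$ for the forward difference of a sequence. The letters $G$ and $O$, with or without indices, denote standard Gaussian and Haar matrices independent of everything else, unless stated otherwise.

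In Sec.~\ref{sec:prelims}--\ref{sec:noisy} the asymptotic parameter is a power of two $d$. We fix $\delta\in(0,1/20)$ and set
\begin{equation}\label{e:params}
k=\lfloor d^{1/2-\delta}\rfloor,\qquad \mu=d^{-1/8},\qquad T=\lceil d^{3/4+5\delta}\rceil,\qquad \Lambda_d=\frac{\mu\sqrt{Tk^3}}{d}=(1+o(1))d^{\delta}\,.
\end{equation}
A \emph{spike} is a matrix $S=uv^\top$, where $u,v$ are independent and uniform among the vectors in $\{0,\pm1\}^d$ with exactly $k$ nonzero entries.

\subsection{Organization of Rest of the Paper}

Sec.~\ref{sec:known} discusses earlier work, and Sec.~\ref{sec:prelims} collects known facts. Sec.~\ref{sec:primitives} provides fast rotations and low-degree truncation. Sec.~\ref{sec:noisy} constructs the noisy trapdoor. Sec.~\ref{sec:removal} removes the noise, using a perturbation lemma proved in Sec.~\ref{sec:perturb}. The closure properties of efficient tests are in Sec.~\ref{sec:tests}, and the remaining short proofs are in Sec.~\ref{sec:deferred}.

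\section{Fast Random Matrices: Known Results and Our Contributions}\label{sec:known}

\subsection{Existing Constructions}

\paragraph{Restricted Tests.} Without assumptions, fast ensembles are known that fool particular kinds of tests. These include norms of fixed vectors \cite{AC09} and low-degree polynomials, through orthogonal and unitary designs \cite{OSP23,MPSY24} or Kac's walk \cite{PSV26}. Such results do not address a general efficient algorithm that reads the whole matrix.

\paragraph{All Efficient Tests.} The constructions of \cite{VZ25,BN25} from learning parity with noise have size $n^{1+\epsilon}$ or less, and rely on modular arithmetic. For the real ensembles, we know of no earlier construction of size $n^{2-c}$ from an assumption such as planted clique, learning parity with noise, or learning with errors.

\paragraph{Uses of Planted Clique.} The conjecture underlies lower bounds for sparse PCA, submatrix detection, and related problems \cite{BR13,MW15,BBH18}. It has also been used in cryptography \cite{JP00,GHJS25}.

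\subsection{Sources of Our Techniques}

Removing Wishart dependence by orthogonalization, and following a perturbation through that step, comes from \cite{BH25}. Their Bernoulli denoising also uses a binomial cancellation to raise an error to a high power, as our finite differences do. Proposition~\ref{prop:lowdeg} is a Gaussian, several-spike version of the argument of Nagda and Raghavendra \cite{NR25}, who used noise and hypercontractivity to show that low-degree tests are optimal for planted clique under the planted clique hypothesis. Fast designs like that of Lemma~\ref{lem:design} are known \cite{OSP23}, and we include a proof for completeness. Recursion on the random ingredients of a trapdoor appears in \cite{VZ25,BN25}, where it reduces the dimension.

The new steps are the batching argument (Lemma~\ref{lem:batch}) and the recursion on precision (Theorem~\ref{thm:denoise}).

\section{Preliminaries}\label{sec:prelims}

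\subsection{Hermite Expansions}

Let $\psi_\alpha$ be the orthonormal Hermite polynomials. For a function $D$ with $|D|\le1$, let $\widehat D(\alpha)$ be its Hermite coefficients and $D^{\le t}$ its projection onto degrees at most $t$. Put
$$
F(M)=\E D(G+M)=\E\big[D(G)e^{\la G,M\ra-\|M\|_\fr^2/2}\big]=\sum_\alpha\widehat D(\alpha)\frac{M^\alpha}{\sqrt{\alpha!}}\,.
$$
We call $F$ the \emph{response} of $D$. Since $\E\psi_\alpha(G+M)=M^\alpha/\sqrt{\alpha!}$, its Taylor polynomial of degree $t$ is
\begin{equation}\label{e:taylor}
F_t(M)=\E D^{\le t}(G+M)=\sum_{j\le t}\la\Theta_j,M^{\otimes j}\ra,\qquad\text{where}\quad\|\Theta_j\|_\fr^2=\frac1{j!}\sum_{|\alpha|=j}\widehat D(\alpha)^2\le1\,.
\end{equation}

\begin{fact}[See \cite{OD14}, Chapters 9 and 11]\label{fact:hyper}
Let $\OU_\rho g(Y)=\E g(\rho Y+\sqrt{1-\rho^2}\,G)$.
\begin{enumerate}
\item $\OU_\rho$ multiplies the Hermite component of degree $j$ by $\rho^j$.
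\item (Hypercontractivity) $\|\OU_{1/\sqrt3}\,g\|_4\le\|g\|_2$.
\item (Paley--Zygmund) $\P(|g|\ge\|g\|_2/2)\ge\frac9{16}\|g\|_2^4/\|g\|_4^4$.
\end{enumerate}
\end{fact}

\subsection{Concentration}

\begin{fact}\label{fact:conc}
There are absolute constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item (Gaussian Norm) For $G\sim\Gauss(d)$, $\P(\|G\|>3\sqrt d)\le e^{-d/2}$. The same bound holds for $B_d$.
\item (Products of Spheres, \cite[Chapter 5]{Led01}) Let $\theta_1,\dots,\theta_T$ be independent uniform unit vectors in $\R^d$, $d\ge3$. If $f\ge0$ is an $\omega$-Lipschitz function of $(\theta_1,\dots,\theta_T)$ in the Euclidean norm, then $\P(|f-\sqrt{\E f^2}|>y\omega/\sqrt d)\le Ce^{-cy^2}$ for all $y>0$.
\item (Matrix Chernoff, \cite{Tro12}) Let $A_b$ be independent positive semidefinite $d\times d$ matrices with $\|A_b\|\le\beta$ and $\sum_b\E A_b=\sigma I$. Then $\P(\|\sum_bA_b-\sigma I\|>\eta\sigma)\le2d\,e^{-\eta^2\sigma/(3\beta)}$ for $\eta\in(0,1)$.
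\end{enumerate}
\end{fact}

\subsection{Gaussianization}

We use the following form of the rejection kernels of \cite{MW15,BBH18}.

\begin{lemma}\label{lem:rk}
Let $\mu_0=1/\log d$. There is a Markov kernel that maps the bit $1$ to $\N(\mu_0,1)$, and maps a fair bit to a law within negligible total variation of $\N(0,1)$.
\end{lemma}
\begin{proof}
Let $\gamma_a$ be the density of $\N(a,1)$. Map the bit $0$ to the density proportional to $(2\gamma_0-\gamma_{\mu_0})_+$. The function $2\gamma_0-\gamma_{\mu_0}$ integrates to one. It is negative only at points $x>(\log2)\log d$, and this region has negligible mass under $\gamma_{\mu_0}$.
\end{proof}

\subsection{Moments of a Spike}

\begin{lemma}\label{lem:moments}
Let $S$ be a spike, $R$ a fixed orthogonal matrix, and $\mathcal M_j=\E(RS)^{\otimes j}-\E(OS)^{\otimes j}$. Then $\mathcal M_j=0$ for $0\le j\le3$. For every $j$, $\|\mathcal M_j\|_\fr$ is bounded by a constant depending only on $j$.
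\end{lemma}
\begin{proof}
Odd moments vanish by symmetry. The entries of both $RS$ and $OS$ are uncorrelated with variance $(k/d)^2$, which gives $\mathcal M_2=0$.

Let $S'=u'v'^\top$ be an independent copy of $S$. Then $\|\E S^{\otimes j}\|_\fr^2=\E\la S,S'\ra^j=(\E\la u,u'\ra^j)^2$. Now $|\la u,u'\ra|$ is at most the number of common nonzero coordinates. The $i$th factorial moment of that number is at most $(k^2/d)^i\le1$, so its $j$th moment is bounded. Finally, rotating and averaging do not increase the norm.
\end{proof}

\section{Two Primitives}\label{sec:primitives}

\subsection{Fast Rotations with Haar Moments}

Let $H$ be the orthogonal $d\times d$ Walsh--Hadamard matrix, whose entries are $\pm d^{-1/2}$. A \emph{mixer} is a matrix
$$
R=P_0HP_1H\cdots HP_w,\qquad w=\lceil\log d\rceil\,,
$$
where the $P_i$ are independent uniform signed permutation matrices. It is orthogonal and has a circuit of size $O(d\log^2d)$.

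\begin{lemma}\label{lem:design}
For every fixed $j$, $\|\E R^{\otimes j}-\E O^{\otimes j}\|$ is negligible.
\end{lemma}
\begin{proof}
Both expectations vanish for odd $j$, so let $j$ be even. The matrix $\Pi=\E P_0^{\otimes j}$ is the orthogonal projection onto the space $\mathcal V$ of tensors fixed by all signed permutations. For a partition $\pi$ of $[j]$ into $|\pi|$ blocks of even size, let $e_\pi$ be $d^{-|\pi|/2}$ times the indicator of the index tuples that are constant on each block. These unit vectors span $\mathcal V$, and distinct ones have inner product at most $d^{-1/2}$. So for large $d$, a unit vector in $\mathcal V$ has coefficients at most $2$ in this basis.

Let $\mathcal V_2$ be the span of the $e_\pi$ for which all blocks are pairs. The $j$th tensor power of any orthogonal matrix fixes $\mathcal V_2$ pointwise. Hence $\Xi=\Pi H^{\otimes j}\Pi$ is the identity on $\mathcal V_2$, vanishes on $\mathcal V^\perp$, and preserves $\mathcal V\cap\mathcal V_2^\perp$. If $\sigma$ has a block larger than a pair, then $|\sigma|\le j/2-1$, and for every $\pi$,
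$$
|\la e_\pi,H^{\otimes j}e_\sigma\ra|\le d^{|\pi|/2}\,d^{|\sigma|/2}\,d^{-j/2}\le d^{-1/2}\,.
$$
Take unit vectors $x,y\in\mathcal V\cap\mathcal V_2^\perp$ and expand $y$ in the basis. Its terms in $\mathcal V_2$ contribute nothing to $\la x,H^{\otimes j}y\ra$, and the other terms contribute $O(d^{-1/2})$. So $\Xi$ has norm $O(d^{-1/2})$ on $\mathcal V_2^\perp$.

It follows that $\E R^{\otimes j}=\Xi^w$ is negligibly far from the projection onto $\mathcal V_2$. The matrix $\E O^{\otimes j}$ projects onto the tensors fixed by all rotations. These include $\mathcal V_2$ and are fixed by $\Xi$, so for large $d$ they are exactly $\mathcal V_2$.
\end{proof}

\subsection{Low-Degree Truncation}

This is the only place where the hardness assumption enters.

\begin{proposition}[Efficient Tests Have Low-Degree Responses]\label{prop:lowdeg}
Assume Conjecture~\ref{conj:pc}. Fix integers $q,C\ge1$ and $t\ge9(C+q+1)$. Let $S_1,\dots,S_q$ be independent spikes. Let $U_1,\dots,U_q$ be orthogonal matrices with any joint law, independent of the spikes, and put $Z=\mu\sum_{i\le q}U_iS_i$. If $F$ is the response of an efficient test $D$, then for all large $d$,
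$$
|\E F(Z)-\E F_t(Z)|\le d^{-C}\,.
$$
\end{proposition}

\begin{proof}
Let $\zeta=\E F(Z)-\E F_t(Z)$, and suppose that $|\zeta|>d^{-C}$ for infinitely many $d$. We build a test for planted clique at these sizes. Bold letters denote $q$-tuples of matrices.

\paragraph{Step 1: Giving Each Spike Its Own Noise.} With independent uniform signed permutation matrices $P_i,P_i'$, define
$$
\widetilde D(\mathbf Y)=\E\, D\Big(q^{-1/2}\sum_{i\le q}U_iP_iY_iP_i'\Big)\,.
$$
This is an efficient test by Lemma~\ref{lem:closure}. For fixed $U_i,P_i,P_i'$, the linear map inside $D$ sends a standard Gaussian tuple $\mathbf G$ to a standard Gaussian matrix. So the response of $\widetilde D$ is the average of $F$ composed with these maps, and likewise for its Taylor polynomials.

Let $\mathbf s$ be any fixed tuple of matrices that a spike can equal. Then the $P_is_iP_i'$ are independent spikes. Writing $\phi=\widetilde D-\widetilde D^{\le t}$ and using \eqref{e:taylor}, we get
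\begin{equation}\label{e:zeta}
\E\,\phi(\mathbf G+\sqrt q\,\mu\,\mathbf s)=\zeta\qquad\text{for every such }\mathbf s\,.
\end{equation}

\paragraph{Step 2: A Statistic That Is Small Without Spikes.} Let $\rho=\sqrt q\,\mu/\mu_0$, which is at most $d^{-1/9}$ for large $d$, and let $f=\OU_\rho\phi$. Since $\|\phi\|_2\le1$ and $\phi$ has no components of degree at most $t$, we have $\|f\|_2\le\rho^t$. By Markov's inequality,
\begin{equation}\label{e:null}
\P\big(|f(\mathbf G)|\ge d^{-C}/4\big)\le16\,d^{2C}\rho^{2t}\le d^{-2q-1}\,.
\end{equation}

\paragraph{Step 3: The Statistic Is Often Large With Spikes.} Fix $\mathbf s$ and let $g(\mathbf Y)=f(\mathbf Y+\mu_0\mathbf s)$. Then $g=\OU_\rho\phi_{\mathbf s}$, where $\phi_{\mathbf s}=\phi(\,\cdot+\sqrt q\,\mu\,\mathbf s)$. By \eqref{e:zeta}, $\|g\|_2\ge|\E g|>d^{-C}$.

The function $\widetilde D$ is bounded, $\widetilde D^{\le t}$ has $d^{O(t)}$ Hermite coefficients of size at most one, and the shift has entries of size at most one. Hence $\|\phi_{\mathbf s}\|_2\le d^{a}$ for a constant $a$ that does not depend on $\mathbf s$. Choose a constant integer $b$ such that $(3\rho^2)^bd^{2a}\le d^{-2C}$ for large $d$. We apply hypercontractivity and split the Hermite expansion at degree $b$:
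$$
\|g\|_4^2\le\|\OU_{\sqrt3\rho}\,\phi_{\mathbf s}\|_2^2\le3^b\|g\|_2^2+(3\rho^2)^b\|\phi_{\mathbf s}\|_2^2\le(3^b+1)\|g\|_2^2\,.
$$
The Paley--Zygmund inequality gives a constant $c_0>0$, independent of $\mathbf s$, such that
\begin{equation}\label{e:planted}
\P\big(|f(\mathbf G+\mu_0\mathbf s)|\ge d^{-C}/2\big)\ge c_0\,.
\end{equation}

\paragraph{Step 4: Detecting Cliques.} Suppose we are given $q$ independent graphs, either all from $\mathcal G(2d)$ or all from $\mathcal G(2d,4k)$. Since $q$ is constant, the conjecture and a hybrid argument imply that polynomial-size circuits have advantage $o(1)$ for this problem.

From each graph, take the $d\times d$ adjacency block between the first and last $d$ vertices, and apply Lemma~\ref{lem:rk} to its entries. Up to total variation $o(1)$, we obtain $\mathbf G$ in the null case. In the planted case, the $i$th matrix is $G_i$ plus $\mu_0$ times the indicator of a rectangle. With probability $1-o(1)$, each rectangle has at least $k$ rows and at least $k$ columns.

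A \emph{trimming} replaces an initial segment of the rows and an initial segment of the columns of each matrix by fresh Gaussians. There are $(d+1)^{2q}$ trimmings. For each one, compute $f$ with error less than $d^{-C}/8$, and accept if some computed value has magnitude at least $3d^{-C}/8$. This takes polynomial size, because $\OU_\rho\widetilde D$ is an efficient test and $\OU_\rho\widetilde D^{\le t}$ is a polynomial whose coefficients can be built into the circuit. Only $O(\log d)$ bits of each Gaussian are needed, and all entries are at most $d$ in magnitude w.o.p.

In the null case, \eqref{e:null} and a union bound show that we accept with probability $o(1)$. In the planted case, some trimming leaves rectangles of size exactly $k\times k$, and this trimming depends only on the cliques. By \eqref{e:planted}, we accept with probability at least $c_0-o(1)$. Fixing the internal randomness of the test contradicts the conjecture.
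\end{proof}

\section{Sparse Spikes and Batching: A Noisy Trapdoor}\label{sec:noisy}

In this section we analyze Algorithm~\ref{alg:spikes}, with the parameters in \eqref{e:params}.

\begin{algorithm}[ht]\DontPrintSemicolon
\KwIn{A power of two $d$}
\KwOut{A linear circuit for $W\in\R^{d\times d}$}
\BlankLine
\For{$b=1,\dots,T$}{
Let $V_b$ be a sum of $k$ independent spikes, each stored as a pair of sparse vectors\;
Sample an independent mixer $R_b$\;}
Return $W=\mu\sum_{b\le T}R_bV_b$\;
\caption{$\Spikes(d)$}\label{alg:spikes}
\end{algorithm}

\begin{theorem}[Guarantee for $\Spikes$]\label{thm:spikes}
Assume Conjecture~\ref{conj:pc}. For a large enough absolute constant $K$, $\Spikes(d)$ is a noisy trapdoor of size $O(d^{7/4+5\delta}\log^2d)$.
\end{theorem}

We compare $W$ with the matrix $W^\circ=\mu\sum_{b\le T}O_bV_b$, in which the mixers are replaced by Haar matrices. We first treat one batch, and then bound the defect of $W^\circ$.

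\subsection{Replacing One Batch}

\begin{lemma}[Batch Replacement]\label{lem:batch}
Assume Conjecture~\ref{conj:pc}. Let $V=S_1+\dots+S_k$ be a sum of independent spikes, and let $R$ be an independent mixer. Then $G+\mu RV\approx G+\mu OV$.
\end{lemma}

\begin{proof}
Fix an efficient test $D$ and a constant integer $Q\ge1$. For $U\in\{R,O\}$ and $0\le i\le k$, define
$$
A_U(i)=\E\,D\Big(G+\mu\sum_{l\le i}US_l+\mu\sum_{l>i}O_lS_l\Big)\,,
$$
and let $A=A_R-A_O$. Our goal is to bound $A(k)$.

\paragraph{Step 1: $A(i)$ Is Negligible for Constant $i$.} Clearly $A(0)=0$. For $i\ge1$, let $F$ be the response of the efficient test $Y\mapsto\E D(Y+\mu\sum_{l>i}O_lS_l)$. Then $A_U(i)=\E F(Z_U)$, where $Z_U=\mu U\sum_{l\le i}S_l$. For any constant $C$, Proposition~\ref{prop:lowdeg} and \eqref{e:taylor} give a constant $t$ such that
$$
|A(i)|\le2d^{-C}+\sum_{j\le t}\big\|\E Z_R^{\otimes j}-\E Z_O^{\otimes j}\big\|_\fr\le2d^{-C}+\sum_{j\le t}(ik)^j\,\big\|\E R^{\otimes j}-\E O^{\otimes j}\big\|\,.
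$$
The last sum is negligible by Lemma~\ref{lem:design}, and $C$ is arbitrary.

\paragraph{Step 2: The $Q$th Differences Are $O(d^{-Q/2})$.} Fix $U$ and $0\le i\le k-Q$. Condition on $U$ and on all pairs $(O_l,S_l)$ with $l\notin\{i+1,\dots,i+Q\}$. Put
$$
M_0=\mu\sum_{l\le i}US_l+\mu\sum_{l>i+Q}O_lS_l\,,
$$
and let $F$ be the response of $Y\mapsto D(Y+M_0)$. For $\xi\in\{0,1\}^Q$, let
$$
Z_\xi=\mu\sum_{l\le Q}\big(\xi_lU+(1-\xi_l)O_{i+l}\big)S_{i+l}\,.
$$
The pairs $(O_l,S_l)$ are i.i.d., so averaging $\E F(Z_\xi)$ over the conditioning gives $A_U(i+|\xi|)$. Therefore $\Delta^QA_U(i)$ is the average of
\begin{equation}\label{e:alt}
\sum_{\xi\in\{0,1\}^Q}(-1)^{Q-|\xi|}\,\E F(Z_\xi)\,.
\end{equation}

For each $d$, choose $i$ and the conditioned values so as to maximize the magnitude of \eqref{e:alt}. This specifies a single efficient test. By Proposition~\ref{prop:lowdeg} with $q=C=Q$, we may replace $F$ by $F_t$ in \eqref{e:alt}, for a constant $t$, at a cost of $2^Qd^{-Q}$.

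Expand $Z_\xi^{\otimes j}$ by assigning each of the $j$ tensor factors to one of the $Q$ independent summands. Consider an assignment that uses the $l$th summand $j_l$ times. After taking expectations and the alternating sum over $\xi$, it contributes, up to a reordering of the factors,
$$
\mu^j\,\mathcal M_{j_1}\otimes\dots\otimes\mathcal M_{j_Q}\,.
$$
Here $\mathcal M_j$ is as in Lemma~\ref{lem:moments}, with the conditioned value of $U$ as the fixed rotation. By that lemma, the contribution has norm $O(\mu^j)$, and it vanishes unless every $j_l\ge4$. Only degrees $j\ge4Q$ remain. By \eqref{e:taylor}, the quantity \eqref{e:alt} is $O(\mu^{4Q})=O(d^{-Q/2})$. Hence $\max_i|\Delta^QA(i)|=O(d^{-Q/2})$.

\paragraph{Step 3: Extrapolation.} Newton's forward difference formula with remainder states that
$$
A(k)=\sum_{q<Q}\binom kq\Delta^qA(0)+\sum_{i=0}^{k-Q}\binom{k-1-i}{Q-1}\Delta^QA(i)\,.
$$
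The first sum is a combination of $A(0),\dots,A(Q-1)$ with polynomially bounded coefficients, so it is negligible by Step 1. The weights in the second sum add up to $\binom kQ\le k^Q$, so by Step 2 it is $O(k^Qd^{-Q/2})=O(d^{-\delta Q})$. Since $Q$ is arbitrary, $A(k)$ is negligible.
\end{proof}

\subsection{Bounding the Defect}

\begin{lemma}\label{lem:cond}
If $K$ is a large enough absolute constant, then w.o.p.\ $\dft([W^\circ]_N)\le0.05$ for all $d/2<N\le d$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be a small absolute constant. Write $V_b=LL'^\top$, where the $k$ columns of $L$ and of $L'$ are the sparse vectors of the batch. The number of nonzero entries in a row of $L$ is binomial with mean $k^2/d\le1$, so it is at most $\log d$ w.o.p. The squared norm of a matrix is at most its largest absolute row sum times its largest absolute column sum. Hence $\|L\|^2\le k\log d$, and likewise for $L'$. So w.o.p.\ $\|V_b\|\le k\log d$ for all $b$.

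We have $\E V_b^\top V_b=(k^3/d)I$. After truncation on the event $\|V_b\|\le k\log d$, the expectation is still a multiple of $I$, by invariance under signed permutations, and it changes negligibly. Apply the matrix Chernoff bound to the truncated matrices. Here $\sigma/\beta=(1-o(1))Tk/(d\log^2d)\ge d^{1/4}$, so w.o.p.
\begin{equation}\label{e:isotropy}
(1-\eta)\Lambda_d^2d\,I\preceq\mu^2\sum_bV_b^\top V_b\pre(1+\eta)\Lambda_d^2d\,I\,.
\end{equation}

Condition on batches satisfying \eqref{e:isotropy}. Let $m=\lfloor N/K\rfloor$ and $X=[W^\circ]_N$, and fix a unit vector $x\in\R^m$, padded with zeros. Then $W^\circ x=\sum_b\omega_b\theta_b$, where $\omega_b=\mu\|V_bx\|$ and the $\theta_b$ are independent uniform unit vectors. By \eqref{e:isotropy}, $\omega=(\sum_b\omega_b^2)^{1/2}$ lies in $(1\pm\eta)\Lambda_d\sqrt d$.

The norm of the first $p$ coordinates of $W^\circ x$ is an $\omega$-Lipschitz function of the $\theta_b$, with mean square $\omega^2p/d$. Apply Fact~\ref{fact:conc} with $p\in\{m,N\}$ and $y=\eta\sqrt N$. Except with probability $2Ce^{-c\eta^2N}$,
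$$
\big|\|Xx\|-1\big|\le3\eta\qquad\text{and}\qquad\|J^\top Xx\|\le2(K^{-1/2}+\eta)\,.
$$
The unit sphere of $\R^m$ has an $\eta$-net with at most $(3/\eta)^{N/K}$ points. Choose $K\ge\eta^{-2}$ so large that this number is at most $e^{c\eta^2N/2}$. Then both bounds hold w.o.p.\ on the whole net, for all $N$. Passing from the net to the sphere gives $\dft(X)=O(\eta)$, and we take $\eta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spikes}]
Each batch uses $O(k^2)=O(d)$ wires for its spikes and $O(d\log^2d)$ wires for its mixer. This gives the size bound.

Let $X^\circ=W^\circ+G$. To prove (N1), replace $R_bV_b$ by $O_bV_b$ for one $b$ at a time. The other batches are independent of $G$ and of the batch being replaced, so each step is covered by Lemma~\ref{lem:batch} and post-processing. Lemma~\ref{lem:closure} then gives $W+G\approx X^\circ$.

Property (N2) holds because $X^\circ$ is a sum of independent left-invariant matrices. Property (N3) follows from Lemma~\ref{lem:cond}, since $\|[G]_N\|\le3\sqrt2/\Lambda_d=o(1)$ w.o.p.
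\end{proof}

\section{Noise Removal via Orthogonalization}\label{sec:removal}

We now prove Theorem~\ref{thm:denoise}. Fix a noisy trapdoor and a target dimension $n$. We use the noisy trapdoor only at sizes $\sqrt n<d<2n$, so ``polynomial'' and ``negligible'' mean the same in $d$ and in $n$.

For $X\in\R^{N\times m}$ with $\dft(X)\le0.3$, define
\begin{equation}\label{e:orth}
U=U(X)=X(X^\top X)^{-1/2},\qquad\Orth(X)=I_N-(J-U)(I_m-U^\top J)^{-1}(J-U)^\top\,.
\end{equation}
The second matrix is a block Householder transformation \cite{SB95}. Lemma~\ref{lem:perturb} below shows that it is an orthogonal matrix whose first columns are $U$, that it is Lipschitz in $X$, and that it has polynomial approximations $\Orth_\tau(X)$.

Algorithm~\ref{alg:rot} builds a rotation one block of columns at a time, following the subgroup algorithm \cite{DS87}. We set $\tau=\lceil\log^2n\rceil$ and $h_*=\lceil\log\log n\rceil$. The trapdoor for $\Haar(n)$ is $\Rot(n,h_*)$.

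\begin{algorithm}[ht]\DontPrintSemicolon
\KwIn{A dimension $N$ and a depth $h\ge0$ (the target dimension $n$ is fixed)}
\KwOut{A linear circuit for an $N\times N$ matrix}
\BlankLine
\lIf{$h=0$}{return $I_N$}
\lIf{$N\le\sqrt n$}{return a sample of $\Haar(N)$, stored entry by entry}
Let $m=\lfloor N/K\rfloor$, and let $d$ be the power of two with $d/2<N\le d$\;
\tcp{Imitate the noise, using two independent calls and a fresh $B_d$}
$\widehat G\gets\Rot(d,h-1)\cdot B_d\cdot\Rot(d,h-1)$\;
\tcp{Add a fresh sample of the noisy trapdoor}
$X\gets[W_d+\widehat G]_N$\;
\tcp{Orthogonalize, and continue on the remaining coordinates}
Return $\Orth_\tau(X)\cdot\big(I_m\oplus\Rot(N-m,h)\big)$\;
\caption{$\Rot(N,h)$}\label{alg:rot}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:denoise}]
Unroll the calls that keep the same depth $h$. The output is then a product of $L=O(\log n)$ factors of the form $I\oplus\Orth_\tau(X_i)$, followed by one small Haar factor. The blocks $X_1,\dots,X_L$ are independent, and each uses two calls of depth $h-1$. The whole recursion uses $O(\log n)^{h_*}=n^{o(1)}$ calls.

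\paragraph{Step 1: Size.} Let $s_h$ bound the size at depth $h$. By Lemma~\ref{lem:perturb},
$$
s_h\le O(\tau^2\log n)\cdot\big(s(2n)+s_{h-1}\big),\qquad s_0\le2n\,.
$$
Hence $s_{h_*}\le s(2n)\cdot(\log n)^{O(\log\log n)}=s(2n)\cdot n^{o(1)}$.

\paragraph{Step 2: A Good Event.} The defect is Lipschitz and efficiently approximable, so (N1) and (N3) imply that $\dft([W_d+G]_N)\le0.15$ w.o.p. Since $\|[G]_N\|=o(1)$ w.o.p., the following event $\mathcal E$ holds w.o.p.: every block $[W_d]_N$ used in the recursion has defect at most $0.2$, and every $B_d$ has norm at most $3\sqrt d$.

On $\mathcal E$, every call returns a matrix of norm at most $2$, by induction on $h$. Indeed, if this holds at depth $h-1$, then $\|[\widehat G]_N\|\le12\sqrt2/\Lambda_d=o(1)$. So each $X_i$ has defect at most $0.25$, and each factor has norm at most $1+\negl$.

\paragraph{Step 3: A Reference Construction.} Let $\Rot^\star(N,h)$ be Algorithm~\ref{alg:rot} with two changes. At depth $0$ it returns a sample of $\Haar(N)$. In place of $\Orth_\tau(X)$ it uses $\Orth(X)$, or the identity if $\dft(X)>0.3$. Its output is always orthogonal. We claim that for every \emph{constant} $h$, and for every choice of $N=N(n)$ that can occur,
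\begin{equation}\label{e:ref}
\Rot^\star(N,h)\approx\Haar(N)\,.
\end{equation}

This is exact for $h=0$ and for $N\le\sqrt n$. Suppose it holds for $h-1$, and let $X_1^\star,\dots,X_L^\star$ be the blocks at depth $h$. Replace the $2L$ recursive outputs by Haar matrices, one at a time. With the other ingredients fixed, the blocks are affine functions of the output being replaced, so Lemma~\ref{lem:closure} applies. By \eqref{e:bidiag}, each $\widehat G$ is now exactly Gaussian. Next apply (N1) to each block. We obtain
$$
(X_1^\star,\dots,X_L^\star)\approx(X_1^\circ,\dots,X_L^\circ)\,,
$$
where the $X_i^\circ$ are independent blocks of the form $[X_d^\circ]_N$, each with its own $d$ and $N$.

Let $\Psi(X_1,\dots,X_L)$ be the product that $\Rot^\star$ forms from these blocks, including the random final factor. By Lemma~\ref{lem:perturb}, $\Psi$ is polynomially Lipschitz and efficiently approximable on tuples whose defects are at most $0.3$. Let $\chi$ be the function of $\max_i\dft(X_i)$ that equals $1$ up to $0.25$, equals $0$ from $0.3$ on, and is linear in between. For an efficient test $D$, the product $\chi\cdot\E(D\circ\Psi)$ is then an efficient test, where the expectation is over the final factor. Also $\chi=1$ w.o.p.\ on both tuples, by (N3) and the argument of Step 2. Therefore $\Rot^\star(N,h)\approx\Psi(X_1^\circ,\dots,X_L^\circ)$.

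It remains to identify the last law. By (N2), the law of each $X_i^\circ$ is invariant under left rotations, and $U(OX)=O\,U(X)$. So conditionally on $X_i^\circ$ having full rank, $U(X_i^\circ)$ is a uniform orthonormal frame. Suppose an orthogonal matrix has a uniform frame as its first $m$ columns, and we multiply it on the right by $I_m\oplus O$ with an independent $O\sim\Haar(N-m)$. The result is Haar, because its remaining columns form a uniform orthonormal basis of the complement of the frame. We apply this $L$ times, starting from the last factor. By (N3), the rule for defect above $0.3$ is used with negligible probability. Hence $\Psi(X_1^\circ,\dots,X_L^\circ)$ is within negligible total variation of $\Haar(N)$, which proves \eqref{e:ref}.

\paragraph{Step 4: The Bottom of the Recursion Is Forgotten.} Fix a constant $h$. Couple $\Rot(n,h_*)$ with $\Rot^\star(n,h)$ by using the same samples $W_d$, $B_d$, and small Haar factors in the top $h$ levels. For $0\le j\le h$, let $e_j$ be the largest operator norm distance between a reference output of depth $j$ and the corresponding actual output of depth $h_*-h+j$.

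Work on $\mathcal E$. Then $e_0\le3$, and all blocks of both constructions have defect at most $0.25$. If the recursive outputs differ by at most $e_j$, then the matrices $\widehat G$ differ by at most $9\sqrt d\,e_j$, and so the blocks differ by at most $13e_j/\Lambda_d$. Recall that $\Lambda_d\ge n^{\delta/2}/2$. Applying Lemma~\ref{lem:perturb} to each of the $L$ factors gives
$$
e_{j+1}\le O(n^{-\delta/2}\log n)\,e_j+\negl\le n^{-\delta/3}e_j+\negl\,.
$$
Thus $e_h=O(n^{-\delta h/3})$.

\paragraph{Step 5: Conclusion.} Let $D$ be an efficient test with Lipschitz constant $n^c$. By Step 4 and \eqref{e:ref}, for every constant $h$,
$$
\big|\E D(\Rot(n,h_*))-\E D(O)\big|=O(n^{c+1/2-\delta h/3})+\negl\,.
$$
The left side does not depend on $h$, so it is negligible. This gives the trapdoor for $\Haar(n)$. By \eqref{e:bidiag} and Lemma~\ref{lem:closure}, placing $B_n$ between two independent copies gives a trapdoor for $\Gauss(n)$.
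\end{proof}

\section{Perturbation of the Orthogonalization Map}\label{sec:perturb}

\begin{lemma}[Orthogonalization Under Perturbation]\label{lem:perturb}
There is an absolute constant $C$ such that the following hold for all $X,X'\in\R^{N\times m}$ with defect at most $0.3$.
\begin{enumerate}
\item $\Orth(X)$ is well defined and orthogonal, and its first $m$ columns are $U(X)$.
\item $\|\Orth(X)-\Orth(X')\|\le C\|X-X'\|$.
\item For $\tau\ge C$, the matrix $\Orth_\tau(X)$ defined below satisfies $\|\Orth_\tau(X)-\Orth(X)\|\le C\cdot0.7^\tau$. Any circuit of size $s$ for $X$ gives a circuit of size $O(\tau^2(s+N))$ for $\Orth_\tau(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|X^\top X-I\|\le0.69$ and $\|U^\top J\|\le0.3/0.7<0.45$. Hence, with $\Gamma=(I-U^\top J)^{-1}$,
\begin{equation}\label{e:series}
U=X\sum_{i\ge0}\binom{-1/2}{i}(X^\top X-I)^i,\qquad\Gamma=\sum_{i\ge0}(U^\top J)^i\,.
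\end{equation}

For Item 1, let $Y=J-U$, so that $\Orth(X)=I-Y\Gamma Y^\top$. Since $Y^\top J=\Gamma^{-1}$, we get $\Orth(X)J=J-Y=U$. Since $Y^\top Y=\Gamma^{-1}+\Gamma^{-\top}$,
$$
\Orth(X)^\top\Orth(X)=I-Y\big(\Gamma+\Gamma^\top-\Gamma^\top Y^\top Y\Gamma\big)Y^\top=I\,.
$$

For Item 2, recall that $\|A^i-A'^i\|\le ia^{i-1}\|A-A'\|$ whenever $\|A\|,\|A'\|\le a$. The coefficients in \eqref{e:series} have magnitude at most one. Summing term by term, $U$ is a bounded Lipschitz function of $X$, and $\Gamma$ is a bounded Lipschitz function of $U$ on the set $\|U^\top J\|\le1/2$. The constants are absolute, and Item 2 follows.

For Item 3, truncate the first series at $i=\tau$ to obtain $U_\tau$. Form $\Gamma_\tau$ by truncating the second series at $i=\tau$, with $U_\tau$ in place of $U$. Set $\Orth_\tau(X)=I-(J-U_\tau)\Gamma_\tau(J-U_\tau)^\top$. Then $\|U_\tau-U\|=O(0.69^\tau)$, so $\|U_\tau^\top J\|\le1/2$ for $\tau\ge C$. The error bound follows from the Lipschitz estimates above and the geometric tail of the second series. Applying $U_\tau$ or its transpose takes $O(\tau)$ multiplications by $X$ or $X^\top$, and applying $\Orth_\tau(X)$ takes $O(\tau)$ such steps.
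\end{proof}

\appendix

\section{Properties of Efficient Tests}\label{sec:tests}

\begin{lemma}[Closure Properties]\label{lem:closure}
$\ $
\begin{enumerate}
\item (Averaging) Let $D_\omega$ be a random family of efficient tests with common Lipschitz and circuit size bounds. Then $\E_\omega D_\omega$ is an efficient test.
\item (Post-Processing) Let $\Phi$ be a random affine map into polynomial dimension, independent of $X$ and $X'$, whose coefficients are polynomially bounded w.o.p. If $X\approx X'$, then $\Phi(X)\approx\Phi(X')$.
\item (Hybrids) Let $X_0,\dots,X_\ell$ be a chain with $\ell\le\poly(n)$. If $X_i\approx X_{i+1}$ for every choice of index $i=i(n)$, then $X_0\approx X_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item 1, the Lipschitz bound is inherited. At any fixed inverse polynomial precision there are $2^{\poly(n)}$ possible inputs. By Hoeffding's inequality and a union bound, some $\poly(n)$ values of $\omega$ give an empirical average that is accurate on all of them. We build the circuits for these values into one circuit.

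For Item 2, discard the negligible event that $\Phi$ has large coefficients, and apply Item 1 to $D\circ\Phi$. For Item 3, given a test, choose for each $n$ the index with the largest gap, and use the triangle inequality.
\end{proof}

\begin{lemma}[Rounded Inputs]\label{lem:round}
Let $X$ be Gaussian or Haar, and let $M\approx X$. Then polynomial-size Boolean circuits that read the entries rounded to $O(\log n)$ bits distinguish $M$ from $X$ with negligible advantage.
\end{lemma}

\begin{proof}
Let $A$ be such a circuit, composed with the rounding, and fix a constant $C$. Let $\chi$ be a piecewise linear function of the smallest distance from an entry to a rounding boundary, equal to $0$ up to $n^{-C}$ and to $1$ from $2n^{-C}$ on. Both $\chi$ and $\chi A$ are efficient tests.

The entries of $X$ have polynomially bounded densities, and there are polynomially many boundaries. So $\E\chi(X)\ge1-n^{c-C}$, with $c$ independent of $C$, and the same holds for $M$ up to a negligible error. The advantage of $A$ is therefore at most $2n^{c-C}+\negl$, and $C$ is arbitrary.
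\end{proof}

\section{Deferred Proofs}\label{sec:deferred}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\delta<\min\{\epsilon/5,1/20\}$. Theorems~\ref{thm:spikes} and~\ref{thm:denoise} give trapdoors of size $n^{7/4+5\delta+o(1)}=O(n^{7/4+\epsilon})$.

The spikes, mixers, and bidiagonal matrices can be sampled in time proportional to their circuit sizes, up to logarithmic factors. Each of the $n^{o(1)}$ small Haar factors has dimension at most $\sqrt n$, and can be sampled in $O(n^{3/2})$ operations by Gram--Schmidt. The rest of the construction only copies and connects circuits. This proves the bound on the sampling cost. \qed

The circuits have depth $n^{o(1)}$ and, w.o.p., polynomially bounded weights. Rounding the weights and intermediate values to $n^{o(1)}$ bits therefore causes negligible error, so the bound on applying the matrix also holds for bit operations.

\subsection{Proof of Corollary~\ref{cor:apps}}

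For Item 1, place $\lceil n/m\rceil$ independent trapdoored $m\times m$ Gaussian matrices side by side, and delete the extra columns. The size is $O(nm^{3/4+\epsilon})$. Since $m\ge n^{\Omega(1)}$, a hybrid over the blocks and Lemma~\ref{lem:round} give the claim.

For Item 2, apply Theorem~\ref{thm:main} with $\epsilon/2$. For large $n$, the Boolean circuit rejects every matrix in the support of the trapdoored ensemble. By Lemma~\ref{lem:round}, it rejects $\Gauss(n)$ w.o.p. \qed

\begin{thebibliography}{MPSY24}

\bibitem[AC09]{AC09} N.~Ailon and B.~Chazelle. The fast Johnson--Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.}, 2009.

\bibitem[BBH18]{BBH18} M.~Brennan, G.~Bresler, and W.~Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. \emph{COLT}, 2018.

\bibitem[BBH21]{BBH21} M.~Brennan, G.~Bresler, and B.~Huang. De Finetti-style results for Wishart matrices: combinatorial structure and phase transitions. Preprint, 2021.

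\bibitem[BH25]{BH25} G.~Bresler and A.~Harbuzova. Computational equivalence of spiked covariance and spiked Wigner models via Gram-Schmidt perturbation. \emph{COLT}, 2025.

\bibitem[BHK+19]{BHK19} B.~Barak, S.~Hopkins, J.~Kelner, P.~Kothari, A.~Moitra, and A.~Potechin. A nearly tight sum-of-squares lower bound for the planted clique problem. \emph{SIAM J. Comput.}, 2019.

\bibitem[BN25]{BN25} M.~Braverman and S.~Newman. Practical secure delegated linear algebra with trapdoored matrices. Preprint, 2025.

\bibitem[BR13]{BR13} Q.~Berthet and P.~Rigollet. Complexity theoretic lower bounds for sparse principal component detection. \emph{COLT}, 2013.

\bibitem[DE02]{DE02} I.~Dumitriu and A.~Edelman. Matrix models for beta ensembles. \emph{J. Math. Phys.}, 2002.

\bibitem[DS87]{DS87} P.~Diaconis and M.~Shahshahani. The subgroup algorithm for generating uniform random variables. \emph{Probab. Engrg. Inform. Sci.}, 1987.

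\bibitem[GHJS25]{GHJS25} R.~Ghosal, I.~Hair, A.~Jain, and A.~Sahai. Using the planted clique conjecture for cryptography: public-key encryption from planted clique and noisy $k$-LIN over expanders. \emph{STOC}, 2025.

\bibitem[HS24]{HS24} S.~Hirahara and N.~Shimizu. Planted clique conjectures are equivalent. \emph{STOC}, 2024.

\bibitem[Jer92]{Jer92} M.~Jerrum. Large cliques elude the Metropolis process. \emph{Random Structures Algorithms}, 1992.

\bibitem[JP00]{JP00} A.~Juels and M.~Peinado. Hiding cliques for cryptographic security. \emph{Des. Codes Cryptogr.}, 2000.

\bibitem[Led01]{Led01} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS, 2001.

\bibitem[MPSY24]{MPSY24} T.~Metger, A.~Poremba, M.~Sinha, and H.~Yuen. Simple constructions of linear-depth $t$-designs and pseudorandom unitaries. \emph{FOCS}, 2024.

\bibitem[MW15]{MW15} Z.~Ma and Y.~Wu. Computational barriers in minimax submatrix detection. \emph{Ann. Statist.}, 2015.

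\bibitem[NR25]{NR25} A.~Nagda and P.~Raghavendra. On optimal distinguishers for planted clique. Preprint, 2025.

\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[OSP23]{OSP23} R.~O'Donnell, R.~Servedio, and P.~Paredes. Explicit orthogonal and unitary designs. \emph{FOCS}, 2023.

\bibitem[PSV26]{PSV26} N.~Pillai, A.~Smith, and V.~Vaikuntanathan. On the pseudo-mixing of Kac's walk. Preprint, 2026.

\bibitem[SB95]{SB95} X.~Sun and C.~Bischof. A basis-kernel representation of orthogonal matrices. \emph{SIAM J. Matrix Anal. Appl.}, 1995.

\bibitem[Sil85]{Sil85} J.~Silverstein. The smallest eigenvalue of a large dimensional Wishart matrix. \emph{Ann. Probab.}, 1985.

\bibitem[Tro12]{Tro12} J.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 2012.

\bibitem[VZ25]{VZ25} V.~Vaikuntanathan and O.~Zamir. Improving algorithmic efficiency using cryptography: trapdoored matrices and applications. Preprint, 2025.

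\bibitem[YSC+16]{YSC16} F.~Yu, A.~Suresh, K.~Choromanski, D.~Holtmann-Rice, and S.~Kumar. Orthogonal random features. \emph{NeurIPS}, 2016.

\end{thebibliography}

\end{document}
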